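\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wF}{\widetilde F}

\title{Rough evolution equations are conjugate\\ to random evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
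We prove that parabolic equations with nonlinear, noncommuting multiplicative rough noise are transformed into classical semilinear equations with random coefficients by a stationary, adapted diffeomorphism of the phase space. If the noise has regularity $H>1/3$ and the diffusion coefficient has order $\sigma$, the new nonlinearity can be given any order larger than $1-H+\max(\sigma,0)$. We show that this threshold is optimal.
\end{abstract}

\section{Introduction}

This work concerns the rough stochastic partial differential equation
\begin{equation}\label{rpde}
du_t=(Au_t+F(u_t))\,dt+G(u_t)\,d\omega_t,\qquad u_0=\xi\in W .
\end{equation}
The operator $A$ generates an analytic semigroup on a Banach space $W$, and $F$, $G$ are smooth nonlinear maps. The driver $\omega$ is a rough path, for example a Brownian motion or a fractional Brownian motion with Hurst index $H>1/3$. Section~\ref{s:prelim} contains the exact hypotheses. We ask whether a stationary change of variables $u_t=T(\theta_t\omega,w_t)$ turns \eqref{rpde} into a random evolution equation
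\begin{equation}\label{ree}
\dot w_t=Aw_t+\wF(\theta_t\omega,w_t),
\end{equation}
which contains no stochastic or rough integral.

For additive and for linear multiplicative noise such a change of variables is built from an Ornstein--Uhlenbeck process. Much of the theory of random attractors and invariant manifolds for SPDEs rests on it, see \cite{CF,DLS} and also \cite{BR}. In finite dimensions the method goes back to Doss \cite{Doss} and Sussmann \cite{Sus}. Imkeller, Lederer and Schmalfu\ss{} \cite{IL1,IL2,IS} developed it into a theory of stationary conjugacies for nonlinear noise, and normal forms for rough differential equations are studied in \cite{CKS}. In infinite dimensions the method has been regarded as unavailable for nonlinear multiplicative noise, even in the Brownian case. Hesse and Neam\c tu \cite{HN1} and Kuehn and Neam\c tu \cite{KN} name this as the reason why the dynamics of \eqref{rpde} had not been studied in general.

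The response has been to work with the rough equation itself. Building on \cite{Gub,GT}, global solutions and a random dynamical system were obtained in \cite{HN1} for a bounded, smoothing $G$. Further solution theory is in \cite{GHN,HN2}. Invariant manifolds and attractors are treated in \cite{GVR,BS,SZ}, and a flow for space-time white noise is constructed in \cite{EW}. In these works the estimates are carried out on the rough, Young or singular equation. We know of no result that reduces \eqref{rpde} to \eqref{ree} for a general $G$.

We prove that the reduction is possible, and we determine its price. Let $D_\gamma$ be the domain of $(-A)^\gamma$, let $G$ have order $\sigma$ in this scale, and put $\sigma^+=\max(\sigma,0)$. By Theorem~\ref{t:main}, for every
\begin{equation}\label{threshold}
1-H+\sigma^+<r<1
\end{equation}
there is a conjugacy between \eqref{rpde} and an equation \eqref{ree} with $\wF(\omega,\cdot):D_r\to W$. So \eqref{ree} is a semilinear equation in the sense of Henry \cite{Henry}. The map $T(\omega,\cdot)$ is a diffeomorphism of all of $W$. It depends only on the past of the noise, and it is as close to the identity in $C^k$ as we wish, uniformly in $\omega$. No commutativity and no smallness of the noise are required. Smoothing coefficients, Nemytskii operators and, for $H>1/2$, gradient noise are all covered.

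By Theorem~\ref{t:opt}, the lower bound in \eqref{threshold} cannot be improved, even if $T$ is only required to be adapted and bi-Lipschitz on bounded sets. In particular, one cannot in general obtain a Lipschitz map $\wF(\omega,\cdot):W\to W$, as one does for additive noise. For Brownian motion, a second order operator $A$ and $\sigma\le0$, the threshold corresponds to exactly one spatial derivative. We leave open the endpoint $r=1-H+\sigma^+$, as well as noise that is white in space.

The construction has two steps. First we freeze a point $v\in W$ and solve a strongly damped copy of the rough equation around $v$ on the whole time axis. The use of an auxiliary stationary equation with a frozen parameter is taken from \cite{IL1,IL2}. Here the auxiliary equation contains $A$, and its damping follows a random clock, which plays a role similar to the greedy partitions of \cite{CLL}. This step removes the noise, but it produces a term that is defined only on $D_1$. The second step lowers the order to $r$ by a paradifferential correction in the variable $v$. It combines the telescoping device of Bony and Meyer \cite{Bony,Meyer} with a smoothing in time, in the spirit of \cite{GIP}.

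The paper is organized as follows. Section~\ref{s:prelim} fixes the setting. Section~\ref{s:sewing} contains estimates for rough convolutions that are uniform in the clock. Section~\ref{s:sol} gives the notions of solution for \eqref{rpde} and \eqref{ree}. The conjugacy is constructed in Section~\ref{s:conj} and applied to random dynamical systems in Section~\ref{s:rds}. Section~\ref{s:opt} proves optimality.

\section{Preliminaries}\label{s:prelim}

Let $V$ and $W$ be separable real Banach spaces, and give $V\otimes V$ the projective norm. We write $x\lesssim y$ for $x\le Cy$.

The operator $A$ generates an analytic $C_0$-semigroup $S$ on $W$. After moving a multiple of the identity into $F$, we may assume that $S$ is exponentially stable. For $\gamma\in\R$ let $D_\gamma$ be the fractional power space with norm $|x|_\gamma=|(-A)^\gamma x|$, an extrapolation space if $\gamma<0$. Thus $D_0=W$. We use the interpolation inequality for these norms, and the bounds
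\begin{equation}\label{sg}
\begin{aligned}
|S(t)x|_{\gamma+\zeta}&\le Ct^{-\zeta}e^{-at}|x|_\gamma &&(\zeta\ge0),\\
|(S(t)-\Id)x|_{\gamma}&\le Ct^{\zeta}|x|_{\gamma+\zeta} &&(0\le\zeta\le1),
\end{aligned}
\end{equation}
with some $a>0$, see \cite{Henry}. Fix $H\in(1/3,1)$.

\begin{definition}
A \emph{rough path} is a family $\omega_{ts}\in V$, $\omega^{(2)}_{ts}\in V\otimes V$, $s\le t$, such that
\[
\omega_{ts}=\omega_{qs}+\omega_{tq},\qquad
\omega^{(2)}_{ts}=\omega^{(2)}_{qs}+\omega^{(2)}_{tq}+\omega_{qs}\otimes\omega_{tq}\qquad(s\le q\le t),
\]
and such that $[\omega]_{ts}:=\max\big(|\omega_{ts}|,(2|\omega^{(2)}_{ts}|)^{1/2}\big)$ is $O((t-s)^\alpha)$ on compact intervals for every $\alpha<H$.
\end{definition}

These relations give $[\omega]_{ts}\le[\omega]_{qs}+[\omega]_{tq}$. Let $\Omega$ be a set of rough paths that is invariant under the time shifts $\theta_\tau$, and let $\mathbb P$ be a shift invariant probability measure on it. The \emph{past} $\cF_-$ is the $\sigma$-algebra generated by $\omega_{ts}$ and $\omega^{(2)}_{ts}$ for $s\le t\le0$. The main examples are a finite-dimensional fractional Brownian motion with Hurst index $H$, and a Brownian motion with its It\^o or Stratonovich lift, see \cite{FH}. The measure plays no role before Section~\ref{s:rds}.

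Our hypotheses on the coefficients are the following.
\begin{description}
\item[(F)] $F:W\to W$ is $C^\infty$, and $F$ and its derivatives are bounded on bounded sets.
\item[(G)] There are $\sigma\in\R$ and $\delta\ge0$, with $\delta=0$ if $\sigma<0$, such that $\beta:=\delta-\sigma$ satisfies
\[
\beta\ge0,\qquad \max(\beta,\delta)<H,\qquad 1-2H<\beta\le1-H .
\]
For $\gamma\in\{0,-\delta\}$ the map $G:D_\gamma\to\cL(V,D_{\gamma-\sigma})$ is $C^\infty$, and $\|D^jG(u)\|\le C_j(1+|u|_\gamma)^{p_j}$ for all $j\ge0$. Either $W$ is a Hilbert space, or all $p_j$ vanish. We call the latter the \emph{bounded case}.
\end{description}

\begin{remark}
1) For $\delta=0$ we obtain smoothing coefficients $G:W\to\cL(V,D_\beta)$ with $\beta\ge0$ and $2H+\beta>1$. The upper bounds on $\beta$ can be met by decreasing it. This is the situation of \cite{HN1}, where $G$ needs only three derivatives but the stronger inequality $H+2\beta>1$ is required.

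2) Let $A=\Delta-1$ on a Sobolev space $W$ of $\R^n$-valued functions on the $d$-dimensional torus, of order larger than $d/2+2$. Let $V=\R^N$, and let $g$ be smooth with derivatives of polynomial growth. Then $G(u)=g(\cdot,u)$ satisfies (G) with $\sigma=0$. If $H>1/2$, then $G(u)=g(\cdot,u,\nabla u)$ satisfies (G) with $\sigma=\delta=1/2$.
\end{remark}

\textbf{Notations.} Until the end of Section~\ref{s:rds} we fix $r$ as in \eqref{threshold}. We choose $\rho<\alpha<H$ with $\rho>\max(\beta,\delta)$, $2\rho+\beta>1$ and $r>1-\rho+\sigma^+$, and we put
\[
\kappa=\rho-\sigma^+,\qquad \eta=\rho+\beta,\qquad \eps=(H-\alpha)/3 .
\]
The following inequalities will be used without comment:
\[
1-r<\kappa\le\eta-\delta,\qquad \rho\le\eta\le2\rho,\qquad \eta<1<\eta+\rho,\qquad \beta\le\alpha-\sigma^+ .
\]

\section{Sewing with a random clock}\label{s:sewing}

We first build from the past of $\omega$ a time scale on which the noise has a deterministic bound. Put
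\begin{gather*}
\mu(\omega)=1+\Big(\sup_{-1\le s<t\le0}\frac{[\omega]_{ts}}{(t-s)^{\alpha+2\eps}}\Big)^{1/\eps},\\
\mu_t=\mu(\theta_t\omega),\qquad \Lambda_{ts}=\int_s^t\mu_q\,dq .
\end{gather*}
Since $\alpha+2\eps<H$, the quotient extends continuously to the diagonal. Hence $t\mapsto\mu_t$ is continuous.

\begin{lemma}\label{l:clock}
If $\Lambda_{ts}\le1$, then $[\omega]_{ts}\le C(t-s)^{\alpha+\eps}$, with $C$ independent of $\omega$.
\end{lemma}
\begin{proof}
We have $t-s\le1$. Let $t_j=t-2^{-j}(t-s)$ and $d_j=t_{j+1}-t_j=t-t_{j+1}$. For $q\in[t_{j+1},t]$ we have $[\omega]_{t_{j+1}t_j}^{1/\eps}\le\mu_q\,d_j^{(\alpha+2\eps)/\eps}$. Integrating over these $q$ gives $[\omega]_{t_{j+1}t_j}\le d_j^{\alpha+\eps}$. Now sum over $j\ge0$.
\end{proof}

In the rest of this section a \emph{clock} is a function $\ell_{ts}=\int_s^t\dot\ell_q\,dq$ with a continuous density $\dot\ell\ge m\ge1$. We call $[s,t]$ \emph{short} if $\ell_{ts}\le1$; then $t-s\le1/m$. Let $X$ be a rough path with $[X]_{ts}\le C_0(t-s)^\alpha$ on short intervals. All constants in this section may depend on $C_0$, but not otherwise on $X$, $\ell$ or $m$. By Lemma~\ref{l:clock}, the choice
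\begin{equation}\label{choice}
\ell=m\Lambda,\qquad X=m^\eps\omega,\qquad X^{(2)}=m^{2\eps}\omega^{(2)}
\end{equation}
is admissible, with a deterministic $C_0$.

We use a variant of the controlled paths of \cite{Gub,GHN}. For Banach spaces $B\subset B_-$, let $\cC(B,B_-)$ be the Banach space of pairs $y:\R\to B$, $y':\R\to\cL(V,B_-)$, normed by the infimum of all $c$ with the following properties. Both $y$ and $y'$ are bounded by $c$, and on short intervals
\begin{gather*}
|y'_t-y'_s|\le c\big((t-s)^\beta+\ell_{ts}\big),\\
y_t-y_s-y'_sX_{ts}=x+x_-\quad\text{with}\quad |x|_B\le c\,\ell_{ts},\quad |x_-|_{B_-}\le c(t-s)^\eta .
\end{gather*}
We set $\cC=\cC(W,D_{-\delta})$ and $\widehat\cC=\cC(\cL(V,D_{-\sigma}),\cL(V,D_{-\sigma-\delta}))$.

\begin{lemma}\label{l:comp}
The map $\Gamma_v(z)=(G(v+z),DG(v+z)z')$ is $C^\infty$ from $W\times\cC$ to $\widehat\cC$. For $z$ in a bounded set, its derivative of order $j\ge0$ is bounded by $C(1+|v|)^{p}$, where $C$ and $p$ depend on $j$. In the bounded case $p=0$.
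\end{lemma}
\begin{proof}
Let $y=v+z$. On a short interval write $y_t-y_s=z'_sX_{ts}+x+x_-$ and put $\bar y=y_t-x$. Then $\bar y-v$ is bounded in $W$, and $|\bar y-y_s|_{-\delta}\lesssim(t-s)^\rho$. The remainder $G(y_t)-G(y_s)-DG(y_s)z'_sX_{ts}$ equals
\[
\big[G(y_t)-G(\bar y)\big]+\big[G(\bar y)-G(y_s)-DG(y_s)(\bar y-y_s)\big]+DG(y_s)x_- .
\]
The first term is $O(\ell_{ts})$ in $\cL(V,D_{-\sigma})$. The other two are $O((t-s)^\eta)$ in $\cL(V,D_{-\sigma-\delta})$, because $2\rho\ge\eta$. The bound on the increments of $DG(y)z'$ follows from $|y_t-y_s|_{-\delta}\lesssim(t-s)^\beta+\ell_{ts}$. The constants involve only $G$, $DG$ and $D^2G$ on a ball of $W$ around $v$. This proves the case $j=0$.

The same argument applies to the map $(u,h_1,\dots,h_j)\mapsto D^jG(u)[h_1,\dots,h_j]$. So the formal $j$-th derivative of $\Gamma$ is a bounded multilinear map with the stated bound. Taylor's formula with integral remainder holds at each time, for both components. Together with the bounds on the higher formal derivatives, it shows that the formal derivatives are Fr\'echet derivatives.
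\end{proof}

\begin{lemma}\label{l:conv}
Let $y\in\widehat\cC$ have norm at most $1$. The rough integral $I_{ts}=\int_s^ty\,dX$ exists in $D_{-\sigma-\delta}$. Define the rough convolution by
\begin{equation}\label{J}
J_{ts}=S(t-s)I_{ts}-\int_s^tAS(t-q)I_{tq}\,dq .
\end{equation}
Then the following hold on short intervals.
\begin{itemize}
\item[(a)] $|J_{ts}|_{\eta-\delta}\lesssim1$ and $|J_{ts}|\lesssim(t-s)^\kappa$.
\item[(b)] $J_{ts}-y_sX_{ts}=x+x_-$ with $|x|\lesssim\ell_{ts}$ and $|x_-|_{-\delta}\lesssim(t-s)^\eta$.
\item[(c)] $|y_t-y_s|_{\cL(V,D_{-\delta})}\lesssim(t-s)^\beta+\ell_{ts}$.
\end{itemize}
\end{lemma}
\begin{proof}
The germ $\Xi_{ts}=y_sX_{ts}+y'_sX^{(2)}_{ts}$ satisfies
\[
\Xi_{ts}-\Xi_{tq}-\Xi_{qs}=-(y_q-y_s-y'_sX_{qs})X_{tq}-(y'_q-y'_s)X^{(2)}_{tq}.
\]
This is the sum of a term of size $\ell_{ts}(t-s)^\alpha$ in $D_{-\sigma}$ and a term of size $(t-s)^{\eta+\alpha}+(t-s)^{\beta+2\alpha}+\ell_{ts}(t-s)^{2\alpha}$ in $D_{-\sigma-\delta}$. The exponents $\eta+\alpha$ and $\beta+2\alpha$ exceed $1$, and $\ell$ is locally Lipschitz. So the sewing lemma \cite{FH,Gub} defines $I$, and $I_{ts}=\Xi_{ts}+o(t-s)$. Summing the two kinds of terms separately over the dyadic partitions of $[s,t]$, and using the additivity of $\ell$, we get
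\begin{equation}\label{sew}
I_{ts}-y_sX_{ts}=x+x_-,\qquad |x|_{-\sigma}\lesssim\ell_{ts}(t-s)^\alpha,\quad |x_-|_{-\sigma-\delta}\lesssim(t-s)^{\alpha+\rho}.
\end{equation}
By \eqref{sg}, a part of $I_{tq}$ that is bounded by $c(t-q)^\chi$ in $D_\gamma$, with $\chi>0$, contributes at most
\begin{equation}\label{gain}
Cc\,(t-s)^{\chi-(\gamma'-\gamma)^+}
\end{equation}
to $|J_{ts}|_{\gamma'}$, provided that $\gamma'<\gamma+\chi$. No measurability of the decompositions is needed here or below, since we only estimate the norm of the integrand in \eqref{J}, where necessary in the sum of two spaces.

(a) By \eqref{sew}, $I_{tq}$ has one part with $(\gamma,\chi)=(-\sigma,\alpha)$ and one with $(\gamma,\chi)=(-\sigma-\delta,\alpha+\rho)$. Apply \eqref{gain} with $\gamma'=\eta-\delta=\rho-\sigma$ and with $\gamma'=0$, and use $\delta<\alpha$.

(b) Write $I_{tq}=y_sX_{tq}+\widetilde I_{tq}$. Since $D_{-\sigma}=D_{\beta-\delta}$, the first summand contributes $y_sX_{ts}$ to $J_{ts}$, up to $O((t-s)^{\alpha+\beta})$ in $D_{-\delta}$. The second is $\widetilde I_{tq}=(y_q-y_s)X_{tq}+(I_{tq}-y_qX_{tq})$. It has one part of size $\ell_{ts}(t-q)^\alpha$ in $D_{-\sigma}$ and one of size $(t-s)^\rho(t-q)^\alpha$ in $D_{-\sigma-\delta}$. By \eqref{gain}, these contribute $O(\ell_{ts})$ in $W$ and $O((t-s)^{\rho+\alpha-\sigma^+})$ in $D_{-\delta}$, respectively. The last exponent is at least $\eta$.

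(c) Up to a term of size $\ell_{ts}$ in $\cL(V,D_{-\sigma})$, the increment of $y$ is bounded in $\cL(V,D_{-\sigma})$ and is $O((t-s)^\rho)$ in $\cL(V,D_{-\sigma-\delta})$. For $\sigma\le0$ this suffices. For $\sigma>0$, interpolation gives the exponent $\rho\beta/\delta\ge\beta$ in $\cL(V,D_{-\delta})$.
\end{proof}

For smooth $I$, \eqref{J} is an integration by parts in $\int_s^tS(t-q)\,dI_q$. By approximation we obtain, on all intervals, the identities
\begin{equation}\label{Jadd}
J_{ts}=J_{tq}+S(t-q)J_{qs},\qquad J_{ts}=I_{ts}+\int_s^tAJ_{qs}\,dq\qquad\text{in }D_{-3}.
\end{equation}
Let $\cZ\subset\cC$ be the Banach space with the norm
\[
\|z\|_{\cC}+\sup_t|z_t|_{\eta-\delta}+m^\kappa\sup_t|z_t|
+\sup_{[s,t]\text{ short}}\frac{|z_t-z_s|}{(t-s)^\kappa+m^{-\kappa}\ell_{ts}} .
\]

\begin{lemma}\label{l:damped}
The formulas
\begin{align*}
(\cK y)_t&=\int_{-\infty}^te^{-\ell_{tq}}J_{tq}\,\dot\ell_q\,dq, & (\cK y)'&=y,\\
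(\cR z)_t&=\int_{-\infty}^te^{-\ell_{tq}}S(t-q)z_q\,\dot\ell_q\,dq, & (\cR z)'&=0
\end{align*}
define bounded operators $\cK:\widehat\cC\to\cZ$ and $\cR:\cZ\to\cZ$. If $|\nu|$ is small, then $z=(\Id+\nu\cR)^{-1}\cK y$ has $z'=y$ and is the only bounded continuous $W$-valued solution of
\begin{equation}\label{damped}
z_t=S(t-s)z_s+J_{ts}-(1+\nu)\int_s^tS(t-q)z_q\,\dot\ell_q\,dq,\qquad s\le t .
\end{equation}
\end{lemma}
\begin{proof}
Let $\|y\|\le1$ and $z=\cK y$. Cutting $[q,t]$ into short intervals, we find from \eqref{Jadd} and Lemma~\ref{l:conv}(a) that $|J_{tq}|_{\eta-\delta}+m^\kappa|J_{tq}|\lesssim1+\ell_{tq}$. This gives the two supremum bounds on $z$. By \eqref{Jadd},
\[
z_t-J_{ts}=e^{-\ell_{ts}}S(t-s)z_s-\int_s^te^{-\ell_{tq}}S(t-q)J_{qs}\,\dot\ell_q\,dq .
\]
This is the variation of constants formula for $\frac{d}{dt}(z_t-J_{ts})=A(z_t-J_{ts})-\dot\ell_tz_t$, so \eqref{damped} holds with $\nu=0$. There the last integral is $O(m^{-\kappa}\ell_{ts})$ in $W$. The term $(S(t-s)-\Id)z_s$ is $O((t-s)^\kappa)$ in $W$ and $O((t-s)^\eta)$ in $D_{-\delta}$. Together with Lemma~\ref{l:conv}, this bounds the increments as required.

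The path $\cR z$ solves the same equation with $\int_s^tS(t-q)z_q\dot\ell_q\,dq$ in place of $J_{ts}$, and it is estimated in the same way. Hence $z=\cK y-\nu\cR z$ implies \eqref{damped}. The difference $d$ of two bounded solutions satisfies $d_t=e^{-(1+\nu)\ell_{ts}}S(t-s)d_s$, which tends to $0$ as $s\to-\infty$.
\end{proof}

\section{Solution theory for the two equations}\label{s:sol}

\begin{definition}\label{d:sol}
A continuous path $u$ from a compact interval to $W$ is a \emph{controlled solution} of \eqref{rpde} if it is bounded in $D_{\eta-\delta}$, if $|u_t-u_s-G(u_s)\omega_{ts}|_{-\delta}\le C(t-s)^\eta$, and if
\begin{equation}\label{intform}
u_t-u_s=\int_s^t(Au_q+F(u_q))\,dq+\int_s^tG(u_q)\,d\omega_q\qquad\text{in }D_{-3}.
\end{equation}
A \emph{solution} on $[0,t_*)$ is a continuous $W$-valued path that is a controlled solution on every compact subinterval of $(0,t_*)$.
\end{definition}

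Such a path is $\rho$-H\"older continuous in $D_{-\delta}$. The interpolation in Lemma~\ref{l:conv}(c) then shows that $(u,G(u))$ is controlled. So the last integral is defined, with integrand $(G(u),DG(u)G(u))$. By \eqref{Jadd}, equation \eqref{intform} is equivalent to the usual mild formulation. The class of solutions shrinks as $\rho$ increases, so the existence and uniqueness proved below show that it does not depend on $\rho$.

The next two lemmas are standard; compare \cite{GHN} and \cite[Chapter~3]{Henry}.

\begin{lemma}\label{l:local}
For $s\in\R$ and $R>0$ there is $\tau>0$ such that \eqref{rpde} has a unique controlled solution on $[s,s+\tau]$ with $u_s=\xi$ whenever $|\xi|_{\eta-\delta}\le R$. The map $\xi\mapsto u$ is continuous from this ball of $D_{\eta-\delta}$ to $C([s,s+\tau];W)$.
\end{lemma}
\begin{proof}
Lemmas~\ref{l:comp} and \ref{l:conv} hold equally on a compact interval. Use them on $[s,s+\tau]$ with $\dot\ell=m=1/\tau$ and with $X$ as in \eqref{choice}. Consider the $W$-continuous elements of $\cC$ that are bounded in $D_{\eta-\delta}$, with the sum of the two norms. The mild equation reads
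\[
u_t=S(t-s)\xi+\int_s^tS(t-q)F(u_q)\,dq+\tau^\eps J_{ts},\qquad u'=\tau^\eps G(u),
\]
where $J$ is the convolution of $\Gamma_0(u)$. The first term has norm at most $C|\xi|_{\eta-\delta}$. On any fixed ball, the other terms and their Lipschitz constants are $O(\tau^\eps+\tau^{1-\eta})$. The contraction principle gives existence and continuity. The norm of a given controlled solution stays bounded as $\tau\to0$, which gives uniqueness.
\end{proof}

Now let $f:\R\times D_r\to W$ be continuous. A \emph{solution} of $\dot w=Aw+f(t,w)$ on $[0,t_*)$ is a path in $C([0,t_*);W)\cap C((0,t_*);D_r)$ that satisfies the variation of constants formula from every positive initial time. We assume that, for $t$ in compact sets and for $w,\tilde w\in D_r$ in bounded subsets of $W$,
\begin{equation}\label{lip}
\begin{aligned}
|f(t,w)|&\le C(1+|w|_r),\\
|f(t,w)-f(t,\tilde w)|&\le C|w-\tilde w|_r+C(1+|w|_r+|\tilde w|_r)|w-\tilde w| .
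\end{aligned}
\end{equation}
This holds in particular if $f(t,\cdot)$ is $C^k$, $k\ge1$, and if on the same sets, for $0\le i\le k$,
\begin{equation}\label{tame}
|D^if(t,w)[h_1,\dots,h_i]|\le C(1+|w|_r)\prod_{j}|h_j|+C\sum_j|h_j|_r\prod_{l\ne j}|h_l| .
\end{equation}

\begin{lemma}\label{l:classical}
Assume \eqref{lip}, with any $r\in[0,1)$. Every $w_0\in W$ has a unique maximal solution, which is global unless $|w_t|$ is unbounded on a finite interval. For $w_0$ in a bounded set there is a common $\tau>0$ such that $\sup_{t\le\tau}(|w_t|+t^r|w_t|_r)$ is bounded, and $w$ is Lipschitz in $w_0$ for this norm. Under \eqref{tame} the dependence is $C^{k-1}$.

On compact subintervals of $(0,\tau]$, and on $[0,\tau]$ if $w_0\in D_1$, the solution is
\begin{equation}\label{reg}
\begin{gathered}
\text{continuous in }D_r,\quad\text{bounded in }D_\eta,\\
\eta\text{-H\"older in }W,\quad C^1\text{ in }D_{r-1}.
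\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
On a ball for the weighted norm, $t^rf(t,w_t)$ is bounded and is Lipschitz in $w$. By \eqref{sg}, the Duhamel integral gains the factor $\tau^{1-r}$. So the contraction principle applies, uniformly for initial times in compact sets. Under \eqref{tame} the fixed point map is $C^{k-1}$, by Taylor's formula. Two solutions with the same initial value belong to the weighted space after a restart at any $s>0$. Hence $|w_t-\tilde w_t|\le C|w_s-\tilde w_s|$ for small $t>s$, and $s\to0$ gives uniqueness. For $w_0\in D_r$ the contraction also works in $C([0,\tau'];D_r)$ for some $\tau'>0$. Finally, \eqref{reg} follows from \eqref{sg} and the continuity of $t\mapsto f(t,w_t)$ in $W$.
\end{proof}

\section{Construction of the conjugacy}\label{s:conj}

Fix $\omega$. All constants in this section are independent of $\omega$ unless we say otherwise. Let $\cY$ be the space of paths $y:\R\to W$ with
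\[
\|y\|_\cY=\sup_t|y_t|+\sup_{s<t}\frac{|y_t-y_s|}{\Lambda_{ts}^\kappa}+\sup_{t\in\R,\,\tau>0}\frac{|(S(\tau)-\Id)y_t|}{\tau^\kappa}<\infty .
\]
Let $\cY^K$ be the Banach space of maps $Y:\R\times W\to W$ such that each $Y_t$ is $C^K$ and
\[
\|Y\|_K=\sup\big\{\|D^iY_\cdot(w)[h_1,\dots,h_i]\|_\cY:\ 0\le i\le K,\ w\in W,\ |h_j|\le1\big\}<\infty .
\]
We call $Y$, regarded also as a function of $\omega$, \emph{stationary} if $Y_t(\omega,w)=Y_0(\theta_t\omega,w)$, and \emph{adapted} if $Y_0(\cdot,w)$ is $\cF_-$-measurable for each $w$.

The first step is the frozen equation.

\begin{lemma}\label{l:frozen}
Let $K\ge1$ and $c_0>0$. There are a deterministic smooth function $m:W\to[1,\infty)$ and a stationary adapted $z$ with $\|z\|_K\le c_0$ such that, for each $v\in W$, the path $z=z(v)$ solves
\begin{equation}\label{frozen}
z_t-z_s=\int_s^t(A-m(v)\mu_q)z_q\,dq+\int_s^tG(v+z_q)\,d\omega_q,\qquad s\le t,
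\end{equation}
with Gubinelli derivative $G(v+z)$. The function $m$ and its derivatives are bounded on bounded sets, and $m$ is constant in the bounded case. The map $z_t:W\to D_{\eta-\delta}$ is continuous. For bounded $v,s,t$, and with $C$ depending on $\omega$,
\begin{equation}\label{frozenest}
|z_t(v)|_{\eta-\delta}\le C,\qquad |z_t(v)-z_s(v)-G(v+z_s(v))\omega_{ts}|_{-\delta}\le C(t-s)^\eta .
\end{equation}
\end{lemma}
\begin{proof}
Let $m(v)=m_*(1+|v|^2)^n$, with $n=0$ in the bounded case. We choose the integer $n$ and then $m_*\ge1$ below. Starting from $(z,z')=(0,0)$, we perform the Picard iteration for \eqref{frozen}. That is, we insert the current pair in the rough integral and take the unique bounded solution of the resulting linear equation.

To study this iteration near a point $v_0$, use \eqref{choice} with $m_0=m(v_0)$, and put $\nu(v)=m(v)/m_0-1$. Passing from $\omega$ to $X$ multiplies Gubinelli derivatives by $m_0^{-\eps}$. By Lemma~\ref{l:damped}, for $v$ near $v_0$ the iteration is given on $\cZ$ by the map
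\[
\Phi(v,z)=m_0^{-\eps}\,(\Id+\nu(v)\cR)^{-1}\cK\,\Gamma_v(z).
\]
Near $v_0$, the derivatives of $\nu$ of orders up to $K$ are bounded by a constant depending only on $n$ and $K$. By Lemma~\ref{l:comp}, for $\|z\|_\cZ\le1$ the map $\Phi$ and its derivatives up to order $K$ are therefore bounded by
\[
C(n,K)\,m_0^{-\eps}(1+|v_0|)^{p},
\]
where $p$ does not depend on $n$. If $2n\eps\ge p$, this is at most $Cm_*^{-\eps}$, uniformly in $v_0$. For large $m_*$, the map $\Phi(v,\cdot)$ is thus a contraction of the unit ball. The iterates converge to a solution $z(v)$, which does not depend on $v_0$ because the iterates do not. By the implicit function theorem $v\mapsto z(v)\in\cZ$ is smooth near $v_0$, and its derivatives of orders $0,\dots,K$ are $O(m_*^{-\eps})$. This gives the continuity in $D_{\eta-\delta}$ and \eqref{frozenest}.

Next, $\cZ$ embeds in $\cY$ with a constant independent of $m_0$. Indeed, let $\|z\|_\cZ\le1$. On short intervals we have $t-s\le\Lambda_{ts}$ and $m_0^{-\kappa}\ell_{ts}\le m_0^{-\kappa}\ell_{ts}^\kappa=\Lambda_{ts}^\kappa$. On other intervals $|z_t-z_s|\le2m_0^{-\kappa}\le2\Lambda_{ts}^\kappa$. The spatial bound follows from $\eta-\delta\ge\kappa$. Hence $\|z\|_K\le c_0$ for large $m_*$.

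Each iterate is obtained from the previous one by Riemann sums and Bochner integrals over the past, and these operations commute with time shifts. So the iterates and their limit are stationary and adapted.
\end{proof}

Formally, $u_t=v_t+z_t(v_t)$ solves \eqref{rpde} if
\[
(\Id+Dz_t(v_t))\,\dot v_t=Av_t+m(v_t)\mu_tz_t(v_t)+F(u_t).
\]
This equation is free of rough integrals. However, solving it for $\dot v$ produces the term $Dz_t(v)Av$, which is defined only for $v\in D_1$. We shall therefore modify the coordinates so that their derivative is small on high frequencies.

For $j\ge0$ put $P_j=S(2^{-j})$ and
\[
(E_jy)_t=P_j\int_{-\infty}^t2^je^{-2^j\Lambda_{ts}}y_s\,\mu_s\,ds,\qquad E_{-1}=0 .
\]
For $y\in\cY$ and $j\ge0$ we have
\begin{equation}\label{E}
\begin{aligned}
|y_t-(E_jy)_t|&\lesssim2^{-j\kappa}\|y\|_\cY,\\
|A(E_jy)_t|+\mu_t^{-1}|\partial_t(E_jy)_t|&\lesssim2^{j(1-\kappa)}\|y\|_\cY .
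\end{aligned}
\end{equation}
The first bound is immediate. For the second, use the identities
\[
\partial_t(E_jy)_t=2^j\mu_t\big(P_jy_t-(E_jy)_t\big),\qquad AS(\tau)=\sum_{i\ge0}AS(2^i\tau)\big(\Id-S(2^i\tau)\big).
\]
For $Y\in\cY^K$ we define
\begin{equation}\label{P}
(\cP Y)(w)=\sum_{j\ge0}(E_j-E_{j-1})\,Y(P_jw).
\end{equation}

\begin{lemma}\label{l:para}
Let $K\ge2$ and $Y\in\cY^K$.
\begin{itemize}
\item[(a)] $\|\cP Y\|_K\lesssim\|Y\|_K$.
\item[(b)] $D(\cP Y)_t(w)$ extends to an operator in $\cL(D_{r-1},W)$. In this space it is continuous in $(t,w)$ and $C^{K-1}$ in $w\in W$, and it and its derivatives are bounded by $C\|Y\|_K$.
\item[(c)] Let $Q=\cP Y-Y$. For $w\in D_r$, the path $Q(w)$ is $C^1$ in $W$ and takes values in $D_1$. The maps $AQ_t(w)$ and $\mu_t^{-1}\partial_tQ_t(w)$ are continuous from $\R\times D_r$ to $W$ and satisfy \eqref{tame} for $i\le K-1$, with constant $C\|Y\|_K$. Moreover,
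\begin{equation}\label{sublin}
|AQ_t(w)|+\mu_t^{-1}|\partial_tQ_t(w)|\lesssim\|Y\|_K\,|w|_r^{(1-\kappa)/r}.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Let $\|Y\|_K\le1$.

(a) Differentiate the $j$-th term of \eqref{P} at most $K$ times in $w$, in unit directions. By \eqref{E}, the resulting path $y^j$ satisfies $|y^j_t|\lesssim2^{-j\kappa}$ and $|Ay^j_t|+\mu_t^{-1}|\partial_ty^j_t|\lesssim2^{j(1-\kappa)}$. So the differentiated series converge uniformly. Moreover, $|y^j_t-y^j_s|$ and $|(S(\tau)-\Id)y^j_t|$ are at most $C\min(2^{-j\kappa},2^{j(1-\kappa)}\lambda)$, with $\lambda=\Lambda_{ts}$ and $\lambda=\tau$ respectively. The sum over $j$ is $O(\lambda^\kappa)$.

(b) A direction $h$ enters the $j$-th term only through $P_jh$, and $|P_jh|\lesssim2^{j(1-r)}|h|_{r-1}$. The series converge uniformly because $1-r<\kappa$.

(c) Since $P_jw\to w$, summation by parts and \eqref{E} give
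\[
Q(w)=-\sum_{j\ge0}E_jU_j(w),\qquad U_j(w)=Y(P_{j+1}w)-Y(P_jw).
\]
We have $|(P_{j+1}-P_j)h|\lesssim2^{-jr}|h|_r$. Hence $\|U_j(w)\|_\cY\lesssim\min(1,2^{-jr}|w|_r)$, and for $i\le K-1$
\[
\|D^iU_j(w)[h_1,\dots,h_i]\|_\cY\lesssim2^{-jr}\Big(|w|_r\prod_l|h_l|+\sum_l|h_l|_r\prod_{l'\ne l}|h_{l'}|\Big).
\]
Applying $AE_j$ or $\mu_t^{-1}\partial_tE_j$ costs the factor $2^{j(1-\kappa)}$. As $r>1-\kappa$, the series converge uniformly on bounded subsets of $D_r$, and their sums obey the stated bounds.
\end{proof}

\begin{lemma}\label{l:Q}
Let $K\ge2$, and let $z$ be stationary and adapted with $\|z\|_{K+2}\le c_0$. If $c_0$ is small, there are stationary adapted maps $Q,Y$ with $\|Q\|_K+\|Y\|_K\lesssim c_0$ and
\begin{equation}\label{QY}
Y_t(w)=z_t(w+Q_t(w)),\qquad Q=\cP Y-Y .
\end{equation}
\end{lemma}
\begin{proof}
Let $\|Q\|_K\le1$, and define $Y$ by the first equation. By the chain rule, a derivative of $Y$ of order at most $K$ is a sum of terms
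\[
D^iz_t(w+Q_t(w))[g^1_t,\dots,g^i_t],\qquad i\le K,
\]
where each $g^l$ is bounded and $\kappa$-H\"older with respect to $\Lambda$. The first and the last part of the $\cY$-norm of such a term are controlled by $\|z\|_K$. Its time increments are controlled by $\|z\|_{K+1}$. Thus $\|Y\|_K\lesssim c_0$. The same estimate, applied to the integral form of $z(\cdot+Q)-z(\cdot+\widetilde Q)$, uses one more derivative of $z$. It shows that $Q\mapsto Y$ has Lipschitz constant $O(c_0)$ in $\cY^K$. By Lemma~\ref{l:para}(a), the map $Q\mapsto\cP Y-Y$ is a contraction of the unit ball. The iterates of $0$ are stationary and adapted, and so is their limit.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{t:main}
Assume (F) and (G). Let $1-H+\sigma^+<r<1$, $k\ge2$ and $0<c_1\le1/2$. There are jointly measurable maps $T:\Omega\times W\to W$ and $\wF:\Omega\times D_r\to W$, measurable in $\omega$ with respect to $\cF_-$, such that the following hold for every $\omega\in\Omega$.
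\begin{itemize}
\item[(i)] $T(\omega,\cdot)$ is a $C^k$-diffeomorphism of $W$. The map $T(\omega,\cdot)-\Id$ and its derivatives up to order $k$ are bounded by $c_1$, and $(t,w)\mapsto T(\theta_t\omega,w)$ is continuous.
\item[(ii)] The map $f(t,w)=\wF(\theta_t\omega,w)$ is continuous and is $C^k$ in $w$. For $|w|\le R$ it satisfies \eqref{tame} with constant $C_R\,\mu(\theta_t\omega)$, where $C_R$ is deterministic.
\item[(iii)] A path $w$ solves \eqref{ree} on $[0,t_*)$ if and only if $u_t=T(\theta_t\omega,w_t)$ solves \eqref{rpde} on $[0,t_*)$.
\item[(iv)] In the bounded case there are deterministic $C$ and $p$ with
\[
|\wF(\omega,w)|\le c_1|w|_r+2|F(T(\omega,w))|+C\mu(\omega)^p .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $K=k+1$. Take $z$ from Lemma~\ref{l:frozen} with $\|z\|_{K+2}\le c_0$ and $c_0$ small, and take $Q,Y$ from Lemma~\ref{l:Q}. Put $Z=\cP Y=Q+Y$ and
\[
T_t=\Id+Z_t=(\Id+z_t)\circ(\Id+Q_t).
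\]
For small $c_0$, all three maps $T_t$, $\Id+z_t$ and $\Id+Q_t$ are diffeomorphisms of $W$. For $w\in D_r$, with $v=w+Q_t(w)$ and $u=T_t(w)$, define $f(t,w)\in W$ by
\begin{equation}\label{Ftilde}
\begin{aligned}
(\Id+DZ_t(w))f(t,w)={}&-DZ_t(w)Aw+AQ_t(w)-(\Id+Dz_t(v))\,\partial_tQ_t(w)\\
&+m(v)\mu_t\,z_t(v)+F(u).
\end{aligned}
\end{equation}
The right hand side lies in $W$ by Lemma~\ref{l:para}(b) and (c). We set $T(\omega,\cdot)=T_0$ and $\wF(\omega,\cdot)=f(0,\cdot)$. All ingredients are stationary and adapted, and they are continuous in $w$. This gives the measurability, as well as $T_t=T(\theta_t\omega,\cdot)$ and $f(t,\cdot)=\wF(\theta_t\omega,\cdot)$.

Statement (i) follows from $\|Z\|_K\lesssim c_0$. Each term in \eqref{Ftilde} has at most one factor that requires $w\in D_r$. That factor satisfies \eqref{tame} by Lemma~\ref{l:para}, with an additional $\mu_t$ in the case of $\partial_tQ$. The other factors and $(\Id+DZ_t(w))^{-1}$ are $C^k$ on $W$, with derivatives bounded on bounded sets. This proves (ii). For (iv), use $|DZ_t(w)Aw|\lesssim c_0|w|_r$, and apply Young's inequality to \eqref{sublin}, where $(1-\kappa)/r<1$. It remains to prove (iii).

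\emph{From \eqref{ree} to \eqref{rpde}.} Let $w$ solve \eqref{ree} and satisfy \eqref{reg} on a compact interval. We show that $u_t=T_t(w_t)$ is a controlled solution there. Constants may now depend on $\omega$ and $w$. By Lemma~\ref{l:para}(c), the path $v_t=w_t+Q_t(w_t)$ is bounded in $D_\eta$ and is $\eta$-H\"older in $W$. We have $u_t=v_t+z_t(v_t)$ and
\[
u_t-u_s=(v_t-v_s)+(z_t(v_t)-z_t(v_s))+(z_t(v_s)-z_s(v_s)).
\]
So \eqref{frozenest} gives the two bounds of Definition~\ref{d:sol}.

To verify \eqref{intform}, fix $s$, let $\bar v_t=w_s+Q_t(w_s)$, and write
\begin{align*}
u_t-u_s={}&\big[T_t(w_t)-T_t(w_s)\big]+\big[(\Id+z_t)(\bar v_t)-(\Id+z_t)(v_s)\big]\\
&+\big[z_t(v_s)-z_s(v_s)\big].
\end{align*}
As $t\downarrow s$, the three brackets equal, up to $o(t-s)$ in $D_{-3}$,
\begin{gather*}
(t-s)(\Id+DZ_s(w_s))(Aw_s+f(s,w_s)),\\
(t-s)(\Id+Dz_s(v_s))\,\partial_sQ_s(w_s),\\
(t-s)(A-m(v_s)\mu_s)z_s(v_s)+\Xi_{ts},
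\end{gather*}
where $\Xi_{ts}=G(u_s)\omega_{ts}+DG(u_s)G(u_s)\omega^{(2)}_{ts}$. The first expansion uses that $w$ is $C^1$ in $D_{r-1}$, together with Lemma~\ref{l:para}(b). The second uses Lemma~\ref{l:para}(c). The third follows from \eqref{frozen}, because $v_s+z_s(v_s)=u_s$. By \eqref{Ftilde}, their sum is
\[
(t-s)(Au_s+F(u_s))+\Xi_{ts}.
\]
The right hand side of \eqref{intform} has the same expansion. The difference of the two sides of \eqref{intform} is thus the increment of a continuous path whose right derivative vanishes everywhere. Hence it is zero. By Lemma~\ref{l:classical}, this proves one implication in (iii).

\emph{From \eqref{rpde} to \eqref{ree}.} Let $u$ be a solution on $[0,t_*)$, and put $w_t=T_t^{-1}(u_t)$. This path is continuous in $W$. Fix $s\in(0,t_*)$ and let $v=(\Id+z_s)^{-1}(u_s)$. Then $v=u_s-z_s(v)\in D_{\eta-\delta}$. Put
\[
v^n=S(1/n)v\in D_1,\qquad w^n=(\Id+Q_s)^{-1}(v^n).
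\]
We claim that $w^n\in D_1$. The iterates of $x\mapsto v^n-Q_s(x)$, started at $v^n$, converge to $w^n$ in $W$. They are bounded in $D_1$ by \eqref{sublin}. By interpolation they converge in $D_r$. So $w^n\in D_r$, and then $w^n=v^n-Q_s(w^n)\in D_1$.

We have $w^n\to w_s$ in $W$, and $T_s(w^n)=v^n+z_s(v^n)\to u_s$ in $D_{\eta-\delta}$. The solutions of \eqref{ree} that start from $w^n$ at time $s$ exist on a common interval $[s,s+\tau]$ and satisfy \eqref{reg} there. By the first part, $T$ maps them to the controlled solutions that start from $T_s(w^n)$. Let $n\to\infty$, using Lemmas~\ref{l:local} and \ref{l:classical}. We find that, on a right neighbourhood of $s$, the path $w$ agrees with the solution of \eqref{ree} that starts from $w_s$. This holds for every $s>0$, and $w$ is continuous in $W$. By uniqueness and the blow-up criterion of Lemma~\ref{l:classical}, the agreement extends to $[s,t_*)$. Hence $w$ solves \eqref{ree} on $[0,t_*)$.
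\end{proof}

\section{Random dynamical systems}\label{s:rds}

Let $\psi(t,\omega,\cdot)$ be the solution operator of \eqref{ree}. By Lemma~\ref{l:classical}, it is a measurable local cocycle in the sense of \cite{Arnold}. Theorem~\ref{t:main} turns statements about $\psi$ into statements about \eqref{rpde}.

\begin{corollary}
Assume (F) and (G). For every $\omega\in\Omega$ and $\xi\in W$, equation \eqref{rpde} has a unique maximal solution $\varphi(t,\omega,\xi)$. It is $C^\infty$ in $\xi$, and
\[
\varphi(t,\omega,\cdot)=T(\theta_t\omega,\cdot)\circ\psi(t,\omega,\cdot)\circ T(\omega,\cdot)^{-1}.
\]
So $\varphi$ is a local random dynamical system on $W$ that is conjugate to $\psi$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{t:main} with Lemma~\ref{l:classical}. The order $k$ is arbitrary, and $\varphi$ does not depend on it.
\end{proof}

We give three examples of such a transfer. Results like the first two are known in related settings \cite{HN1,HN2,BS,SZ}; here they reduce to linear estimates. The third uses the value of $r$. For fractional Brownian motion, all moments of $\mu$ are finite \cite{FH}.

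\begin{corollary}
Assume (F) and (G).
\begin{itemize}
\item[(a)] In the bounded case, if $F$ has linear growth, all solutions are global.
\item[(b)] In the bounded case, let $F$ be bounded, let $S(t)$ be compact for $t>0$, and let $\mu$ have all moments. Then $\varphi$ has a compact random attractor for bounded sets, whatever the size of $G$.
\item[(c)] Let $A$ be self-adjoint on a Hilbert space, and let $H>1/2+\sigma^+$. Then $\varphi(t,\omega,\cdot)$ is injective on its domain.
\end{itemize}
\end{corollary}
\begin{proof}
(a) By Theorem~\ref{t:main}(iv), on bounded time intervals
\[
|w_t|_r\lesssim t^{-r}|w_0|+\int_0^t(t-s)^{-r}(1+|w_s|_r)\,ds .
\]
The singular Gronwall lemma \cite[Lemma~7.1.1]{Henry} excludes blow-up. It also shows that $\psi(1,\omega,\cdot)$ maps bounded subsets of $W$ to bounded subsets of $D_r$.

(b) Now
\[
|w_t|_r\le Ct^{-r}e^{-at}|w_0|+C\int_0^t(t-s)^{-r}e^{-a(t-s)}\big(c_1|w_s|_r+C'\mu_s^p\big)\,ds,
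\]
where $C$ does not depend on $c_1$. Multiply by $e^{at/2}$ and integrate. For small $c_1$ we obtain $\int_0^te^{as/2}|w_s|_r\,ds\lesssim|w_0|+\int_0^te^{as/2}\mu_s^p\,ds$. The variation of constants formula then gives
\[
|w_t|\lesssim e^{-at/2}|w_0|+\int_0^te^{-a(t-s)/2}\mu_s^p\,ds .
\]
So the ball of radius $1+C\int_{-\infty}^0e^{as/2}\mu_s^p\,ds$ is pullback absorbing. This radius is finite almost surely. Since $D_r$ is compactly embedded in $W$, one more unit of time yields a compact absorbing set for $\psi$. Its image under $T$ is a compact absorbing set for $\varphi$, because $T-\Id$ is uniformly bounded. The existence theorem of \cite{CF} applies.

(c) We may take $r=1/2$. On compact intervals of positive times, the difference $d$ of two solutions of \eqref{ree} is continuous in $D_{1/2}$ and satisfies $|\dot d-Ad|\le C|d|_{1/2}$. By the backward uniqueness theorem of Bardos and Tartar \cite{BT}, if such a $d$ vanishes at the final time, then it vanishes on the whole interval. Continuity at $t=0$ finishes the proof.
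\end{proof}

\section{Optimality of the order}\label{s:opt}

The obstruction to a smaller $r$ is the following. Whether a difference of two initial values decays quickly under \eqref{rpde} depends on the immediate future of the noise. An adapted change of variables cannot predict this future, so the nonlinearity $\wF$ has to account for it.

\begin{theorem}\label{t:opt}
Let $\omega$ be a scalar fractional Brownian motion with Hurst index $H\in(1/3,1)$, and let $\sigma,\delta$ satisfy the inequalities in (G). There are a self-adjoint operator $A$ with compact resolvent on $W=\ell^2$ and a linear $G$ satisfying (G), such that the following holds with $F=0$. If $0\le r<1-H+\sigma^+$, there is no pair of measurable maps $T,\wF$ which almost surely has these properties:
\begin{itemize}
\item[(a)] $T(\omega,\cdot)$ is a homeomorphism of $W$. It and its inverse are Lipschitz on bounded sets and are $\cF_-$-measurable in $\omega$.
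\item[(b)] $f(t,w)=\wF(\theta_t\omega,w)$ is continuous from $\R\times D_r$ to $W$ and satisfies \eqref{lip}.
\item[(c)] $T(\theta_t\omega,w_t)$ solves \eqref{rpde} whenever $w$ solves \eqref{ree}.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Ae_n=-\lambda_ne_n$ with $\lambda_n=2^{n^2}$, $n\ge1$. For even $n$ put $g_n=2^{-4n}\lambda_n^{\sigma^+}$, and let $\pi(n)=n-1$ if $\sigma\ge0$ and $\pi(n)=1$ if $\sigma<0$. Define
\[
Ge_n=g_ne_{\pi(n)}\quad(n\text{ even}),\qquad Ge_n=0\quad(n\text{ odd}).
\]
If $\sigma\ge0$ and $\gamma\in\{0,-\delta\}$, then $|Ge_n|_{\gamma-\sigma}/|e_n|_\gamma\le2^{-4n+(2n-1)(\sigma-\gamma)}\le1$. If $\sigma<0$, then $\delta=0$, and $G$ is a bounded operator on $W$ with range $\R e_1$. So (G) holds. Since $G^2=0$, the solution starting from $x\in\mathrm{span}(e_1,\dots,e_n)$ is
\begin{equation}\label{explicit}
\begin{gathered}
\varphi(t,\omega,x)=S(t)x+\sum_{i\le n\text{ even}}x_i\,\xi_i(t)\,e_{\pi(i)},\\
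\xi_i(t)=g_i\int_0^te^{-\lambda_{\pi(i)}(t-s)-\lambda_is}\,d\omega_s .
\end{gathered}
\end{equation}
Let $n\to\infty$ through even integers, and put $t_n=\lambda_n^{-1}\log\lambda_n$ and $\xi_i=\xi_i(t_n)$. Then $\lambda_{n-1}t_n\to0$. An integration by parts gives $|\xi_i|\le2g_i\sup_{s\le t_n}|\omega_{s0}|$. As $\sigma^+<H$, it follows that
\begin{equation}\label{xismall}
\sum_{i\le n\text{ even}}|\xi_i|\to0\quad\text{almost surely.}
\end{equation}
Suppose now that $T$ and $\wF$ exist.

\emph{An adapted vector that decays quickly.} On the unit sphere of $\mathrm{span}(e_1,\dots,e_n)$, consider the first $n-1$ coordinates of $T^{-1}(\omega,x)-T^{-1}(\omega,-x)$. They form a continuous odd map into $\R^{n-1}$. By the Borsuk--Ulam theorem it has a zero $x=x(n,\omega)$. By measurable selection \cite{CV} we can take $x$ to be $\cF_-$-measurable.

Let $w$ and $\tilde w$ solve \eqref{ree} with initial values $T^{-1}(\omega,\pm x)$, and put $d=w-\tilde w$ and $h_t=f(t,w_t)-f(t,\tilde w_t)$. In this step the constants depend on $\omega$ but not on $n$. The initial values are bounded. So Lemma~\ref{l:classical} and \eqref{lip} give $|h_t|\lesssim|d_t|_r+t^{-r}|d_t|$ on some interval $(0,\tau]$. The first $n-1$ coordinates of $d_0$ vanish, whence
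\[
|S(t)d_0|\lesssim e^{-\lambda_nt},\qquad |S(t)d_0|_r\lesssim t^{-r}e^{-\lambda_nt/2}.
\]
Inserting $d_t=S(t)d_0+\int_0^tS(t-s)h_s\,ds$ and integrating, we get
\[
\int_0^\tau|h_t|\,dt\le C\lambda_n^{r-1}+C\tau^{1-r}\int_0^\tau|h_t|\,dt .
\]
The integral is finite, and for small $\tau$ the last term can be absorbed. Thus $|d_{t_n}|\lesssim\lambda_n^{-1}+\lambda_n^{r-1}\lesssim\lambda_n^{r-1}$ for large $n$.

By (c), uniqueness and linearity,
\[
2\varphi(t_n,\omega,x)=T(\theta_{t_n}\omega,w_{t_n})-T(\theta_{t_n}\omega,\tilde w_{t_n}).
\]
The law of the Lipschitz constant of $T(\theta_t\omega,\cdot)$ on a given ball does not depend on $t$. Hence, with $b_n=|\varphi(t_n,\omega,x)|$,
\begin{equation}\label{tight}
\text{the random variables }\lambda_n^{1-r}b_n\text{ are tight.}
\end{equation}

\emph{This vector predicts $\xi_n$.} For even $i<n$, the $i$-th coordinate in \eqref{explicit} gives $|x_i|\le2b_n$ for large $n$. Let $x^<$ be the projection of $x$ onto the first $n-1$ coordinates. By \eqref{explicit} and \eqref{xismall}, with probability tending to one,
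\begin{equation}\label{pred}
|S(t_n)x^<+x_n\xi_ne_{\pi(n)}|\le2b_n .
\end{equation}
Both $b_n$ and $\xi_n$ tend to $0$ in probability. So $x^<\to0$ and $|x_n|\to1$ in probability. Put $\zeta_n=-e^{-\lambda_{\pi(n)}t_n}x_{\pi(n)}/x_n$, with $\zeta_n=0$ if $x_n=0$. This variable is $\cF_-$-measurable. By \eqref{tight} and the coordinate $\pi(n)$ of \eqref{pred},
\begin{equation}\label{tight2}
\text{the random variables }\lambda_n^{1-r}|\xi_n-\zeta_n|\text{ are tight.}
\end{equation}

\emph{Such a prediction is impossible.} Given $\cF_-$, the variable $\xi_n$ is Gaussian with a deterministic variance. By self-similarity, its conditional standard deviation is $g_ne^{-\lambda_{\pi(n)}t_n}\lambda_n^{-H}$ times that of
\[
\int_0^{\log\lambda_n}e^{-(1-\lambda_{\pi(n)}/\lambda_n)s}\,d\omega_s .
\]
These integrals converge in $L^2$ to $\int_0^\infty e^{-s}\omega_{s0}\,ds$. In the representation of Mandelbrot and Van Ness \cite{MvN}, the limit has a component that is independent of $\cF_-$ and whose variance is a positive multiple of
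\[
\int_0^\infty\Big(\int_q^\infty e^{-s}(s-q)^{H-1/2}\,ds\Big)^2dq>0 .
\]
So the conditional standard deviation of $\xi_n$ is at least $c\,g_n\lambda_n^{-H}$ for large $n$, with $c>0$. For every $L>0$ we conclude that
\[
\mathbb P\big(|\xi_n-\zeta_n|\le L\lambda_n^{r-1}\big)\le CL\,2^{4n}\lambda_n^{\,r-(1-H+\sigma^+)}\longrightarrow0 .
\]
This contradicts \eqref{tight2}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arnold} L.~Arnold. \emph{Random Dynamical Systems}. Springer, 1998.
\bibitem{BR} V.~Barbu, M.~R\"ockner. An operatorial approach to stochastic partial differential equations driven by linear multiplicative noise. \emph{J. Eur. Math. Soc.} 17:1789--1815, 2015.
\bibitem{BT} C.~Bardos, L.~Tartar. Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines. \emph{Arch. Rational Mech. Anal.} 50:10--25, 1973.
\bibitem{BS} A.~Blessing Neam\c tu, T.~Seitz. Existence and regularity of random attractors for stochastic evolution equations driven by rough noise. \emph{J. Dynam. Differential Equations} 37(4):2951--2979, 2025.
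\bibitem{Bony} J.-M.~Bony. Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires. \emph{Ann. Sci. \'Ecole Norm. Sup.} 14:209--246, 1981.
\bibitem{CLL} T.~Cass, C.~Litterer, T.~Lyons. Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41:3026--3050, 2013.
\bibitem{CV} C.~Castaing, M.~Valadier. \emph{Convex Analysis and Measurable Multifunctions}. Lecture Notes in Math. 580, Springer, 1977.
\bibitem{CKS} G.~Chiusole, C.~Kuehn, M.~Semenowicz. Normal forms for rough differential equations. arXiv:2606.14265, 2026.
\bibitem{CF} H.~Crauel, F.~Flandoli. Attractors for random dynamical systems. \emph{Probab. Theory Related Fields} 100:365--393, 1994.
\bibitem{Doss} H.~Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e B} 13:99--125, 1977.
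\bibitem{DLS} J.~Duan, K.~Lu, B.~Schmalfu\ss. Invariant manifolds for stochastic partial differential equations. \emph{Ann. Probab.} 31:2109--2135, 2003.
\bibitem{EW} S.~Esquivel, H.~Weber. A stochastic flow for the stochastic Allen--Cahn equation with multiplicative noise. arXiv:2608.23540, 2026.
\bibitem{FH} P.K.~Friz, M.~Hairer. \emph{A Course on Rough Paths}. Second edition, Springer, 2020.
\bibitem{GHN} A.~Gerasimovi\v cs, A.~Hocquet, T.~Nilssen. Non-autonomous rough semilinear PDEs and the multiplicative sewing lemma. \emph{J. Funct. Anal.} 281:109200, 2021.
\bibitem{GVR} M.~Ghani Varzaneh, S.~Riedel. An integrable bound for rough stochastic partial differential equations with applications to invariant manifolds and stability. \emph{J. Funct. Anal.} 288, 2025.
\bibitem{Gub} M.~Gubinelli. Controlling rough paths. \emph{J. Funct. Anal.} 216:86--140, 2004.
\bibitem{GIP} M.~Gubinelli, P.~Imkeller, N.~Perkowski. Paracontrolled distributions and singular PDEs. \emph{Forum Math. Pi} 3:e6, 2015.
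\bibitem{GT} M.~Gubinelli, S.~Tindel. Rough evolution equations. \emph{Ann. Probab.} 38:1--75, 2010.
\bibitem{Henry} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840, Springer, 1981.
\bibitem{HN1} R.~Hesse, A.~Neam\c tu. Global solutions and random dynamical systems for rough evolution equations. \emph{Discrete Contin. Dyn. Syst. Ser. B} 25:2723--2748, 2020.
\bibitem{HN2} R.~Hesse, A.~Neam\c tu. Global solutions for semilinear rough partial differential equations. \emph{Stoch. Dyn.} 22, 2022.
\bibitem{IL1} P.~Imkeller, C.~Lederer. On the cohomology of flows of stochastic and random differential equations. \emph{Probab. Theory Related Fields} 120:209--235, 2001.
\bibitem{IL2} P.~Imkeller, C.~Lederer. The cohomology of stochastic and random differential equations, and local linearization of stochastic flows. \emph{Stoch. Dyn.} 2:131--159, 2002.
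\bibitem{IS} P.~Imkeller, B.~Schmalfu\ss. The conjugacy of stochastic and random differential equations and the existence of global attractors. \emph{J. Dynam. Differential Equations} 13:215--249, 2001.
\bibitem{KN} C.~Kuehn, A.~Neam\c tu. Dynamics of stochastic reaction-diffusion equations. arXiv:1908.09177, 2019.
\bibitem{MvN} B.B.~Mandelbrot, J.W.~Van Ness. Fractional Brownian motions, fractional noises and applications. \emph{SIAM Rev.} 10:422--437, 1968.
\bibitem{Meyer} Y.~Meyer. Remarques sur un th\'eor\`eme de J.-M.~Bony. \emph{Rend. Circ. Mat. Palermo}, suppl. 1:1--20, 1981.
\bibitem{SZ} G.~Shen, H.~Zhou. Random attractors for fully locally monotone SPDEs driven by nonlinear multiplicative fractional noise. arXiv:2612.43601, 2026.
\bibitem{Sus} H.J.~Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6:19--41, 1978.
\end{thebibliography}
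\end{document}
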